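\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ex}{\mathrm e}
\newcommand{\ed}{\mathrm d}
\newcommand{\im}{\mathbf i}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\sS}{\mathsf S}
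\newcommand{\nnn}{\mathbf n}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp conditions for Gevrey regularity]{Gevrey regularity for Navier--Stokes equations on compact manifolds: sharp conditions on the data and on the geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Stokes operator, under Lions boundary conditions, on a smooth compact Riemannian manifold of dimension $d\in\{2,3\}$. For $s>0$ and $0<\alpha<1$, we show that the Navier--Stokes system takes all initial data in $\D(A^s)$ into the Gevrey spaces $\D(A^s\ex^{\varphi(t)A^\alpha})$, for all Gevrey forces, if and only if $s\ge\frac{d-2}4$, $\alpha\le\frac12$, and the double of the manifold is of Gevrey class $\frac1{2\alpha}$. For $d=2$ the value $s=0$ is included. We also extend an abstract theorem of Phan and Rodrigues to all $s\ge\frac{d-2}4$ and remove three of its hypotheses.
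\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction}
Let $\Omega=(\Omega,g)$ be a compact connected Riemannian manifold of dimension $d\in\{2,3\}$, whose boundary $\Gamma$ may be empty. The velocity $u$ and pressure $p$ of an incompressible fluid with viscosity $\nu>0$, under a given force $-h$, satisfy
\begin{equation}\label{NS}
\p_tu+\nabla_uu+\nu\Delta u+\nabla p+h=0,\qquad \diver u=0,\qquad u(0)=u_0,
\end{equation}
where $\Delta\ge0$ is the Laplace--de~Rham operator. Lions boundary conditions are
\begin{equation}\label{Lions}
g(u,\nnn)=0\quad\text{and}\quad\iota_\nnn\ed u^\flat=0\qquad\text{on }\Gamma,
\end{equation}
with $\nnn$ the unit normal. The second one says that the vorticity vanishes on $\Gamma$ if $d=2$, and is normal to $\Gamma$ if $d=3$. Eliminating the pressure leads to
\begin{equation}\label{evol}
\dot u+\nu Au+B(u)+h=0,\qquad u(0)=u_0,
\end{equation}
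where $A$ is the Stokes operator. We ask for which $\Omega$, $s$ and $\alpha$ the solutions issued from $\D(A^s)$ enter the spaces $\D(A^s\ex^{\varphi(t)A^\alpha})$, with $\varphi(t)>0$ for $t>0$.

For $\alpha=\frac12$, this regularity was discovered by Foias and Temam~\cite{FT89} on the Torus. It was extended to the Sphere, for $s>\frac12$, in~\cite{CRT99}. In flat space Fourier analysis reaches the scaling critical value $s=\frac{d-2}4$ of Fujita and Kato~\cite{FK64}, and gives precise lower bounds for the radius of analyticity; see~\cite{LR00,HS11,CGZ20,LZ24}.

Phan and Rodrigues~\cite[Theorem~3.1]{PR17} gave an abstract criterion. Its first hypothesis is a triangle condition on the eigenvalues $\lambda_k$ of interacting modes. It also requires that $B$ vanish on every eigenspace, that the number of interactions be $O(\lambda_k^\zeta)$, and that $\lambda_k>\rho k^\xi$. The conclusion holds for
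\[
s>\frac{d-2}4+\frac1{2\xi}+\zeta .
\]
Using also bounds on the eigenfunctions, they obtain $s>\frac{d-2}4$ for the Torus, Rectangle and Cylinder, and $s>\frac12$ for the Sphere and Hemisphere. We know of no later improvement for curved manifolds.

Our first result, Theorem~\ref{T:abs}, shows that the triangle condition suffices without the other three hypotheses, for every $s\ge\frac{d-2}4$.

Our main result, Theorem~\ref{T:geo}, dispenses with the triangle condition as well. For smooth $\Omega$ under~\eqref{Lions}, Gevrey regularity holds if and only if
\[
s\ge\tfrac{d-2}4,\qquad\alpha\le\tfrac12,\qquad\text{and the double of $\Omega$ is of Gevrey class }\tfrac1{2\alpha}.
\]
Among all $s\ge0$ and $\alpha\in(0,1)$, the only case we leave undecided is $d=3$, $s=0$. For example, the regularity holds with $\alpha=\frac12$ on every closed real analytic surface, for all data of finite energy. It fails for every $\alpha$ in every smooth bounded Euclidean domain. It should therefore be distinguished from analyticity up to the boundary, for which see~\cite{CKV20} in the no-slip case.

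The necessity part has several relatives. On a closed analytic manifold, products of scalar eigenfunctions have exponentially decaying coefficients; see~\cite{CP24} and the references there. Greilhuber and Speciel~\cite{GS26} recently proved a converse by means of Egorov's theorem, assuming decay that is uniform in one of the factors. Theorem~\ref{T:B} is a statement of this kind for the Navier--Stokes nonlinearity. It needs no uniformity, allows a boundary, and is proved by elliptic estimates. Beir\~ao da Veiga and Crispo~\cite{BdVC12} observed that curvature of $\Gamma$ prevents the 3D Euler flow from preserving~\eqref{Lions}; this is the first of the infinitely many obstructions in Section~\ref{sS:3d}. The restriction on $s$ rests on the mixing mechanism used by Luo~\cite{Luo24} to prove norm inflation in $\R^3$. The restriction $\alpha\le\frac12$ agrees with the expectation that Fourier coefficients decay only exponentially (cf.~\cite{BFPRT10}).

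\medskip
Section~\ref{S:prelim} fixes the setting. In Section~\ref{S:gevrey} we state the theorems and prove the abstract one. Sections~\ref{S:suff} and~\ref{S:nec} contain the two directions of the characterization, and Section~\ref{S:examples} gives examples. Two technical lemmas are proved in the Appendix.

\medskip\noindent
{\bf Notation.}
The letters $C$ and $c$ denote positive constants that may change from line to line. For $r\ge1$, a smooth function is of class $G^r$ if locally $|\p^\gamma F|\le C^{|\gamma|+1}|\gamma|!^r$; thus $G^1$ means real analytic. In coordinates, $\Delta_0=\sum_i\p_i^2$ and $\bar g=\det(g_{ij})$. We write $\p^jF$ for the array of partial derivatives of order $j$, and $\p^{\le j}F$ for those of order at most $j$. Indices are lowered with $g$, and an index repeated above and below is summed. Spaces are complexified when needed.

\section{Preliminaries}\label{S:prelim}
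\subsection{The evolutionary system}
In this subsection $\Gamma$ need only be Lipschitz. Let $H$ be a closed subspace of the divergence free fields in $L^2$, with orthogonal projection $\Pi$. Let $A\ge0$ be selfadjoint in $H$, with compact resolvent. Its distinct eigenvalues are $0\le\lambda_1<\lambda_2<\dots$, with spectral projections $P_k$. We put $P_{\ge\lambda}=\sum_{\lambda_k\ge\lambda}P_k$, and write $\EE$ for the space of finite sums of eigenfunctions. For $s\in\R$, the space $\D(A^s)$ has the norm $|u|_s=|(1+A)^su|_H$, and $V=\D(A^{1/2})$.

Let $b(u,v,w)=\int_\Omega g(\nabla_uv,w)$. We use the \emph{symmetrized} operator
\[
B(u,v)=\tfrac12\Pi(\nabla_uv+\nabla_vu),\qquad B(u)=B(u,u).
\]

\begin{assumption}\label{A:basic}
The inclusions $V\subset H^1$ and $\D(A)\subset H^2$ are continuous, and $b(u,v,w)=-b(u,w,v)$ on $V$.
\end{assumption}

\begin{assumption}\label{A:triangle}
There are $\alpha\in(0,1)$ and $\beta\ge0$ such that $P_lB(P_nu,P_mv)=0$ for all $u,v\in H$ whenever $\lambda_l^\alpha>\lambda_n^\alpha+\lambda_m^\alpha+\beta$.
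\end{assumption}

Both follow from the assumptions in~\cite{PR17}, the second by polarization.

By a \emph{solution} of~\eqref{evol} we mean a Leray--Hopf solution: it is weakly continuous in $H$, belongs to $L^2((0,T),V)$, and satisfies the energy inequality from time $0$. We use two consequences of the classical weak--strong energy argument (cf.~\cite[Chapter~3]{Tem01}). First, a solution in $L^{4/(4-d)}((0,T),V)$ is the only solution with its data. Second, if $h=0$ and $U$ is smooth with values in $\D(A)$, then
\begin{equation}\label{stab}
|u(t)-U(t)|_H\le\ex^{\int_0^t|\nabla U|_{L^\infty}}\Bigl(|u_0-U(0)|_H+\int_0^t|\dot U+\nu AU+B(U)|_H\Bigr).
\end{equation}

The integral form of~\eqref{evol} is $u=z+Q(u,u)$, where
\begin{equation}\label{zQ}
z(t)=\ex^{-\nu tA}u_0-\int_0^t\ex^{-\nu(t-t')A}h\,\ed t',\qquad
Q(u,v)(t)=-\int_0^t\ex^{-\nu(t-t')A}B(u,v)\,\ed t'.
\end{equation}

\subsection{Lions boundary conditions and the double}\label{sS:double}
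Now let $g$ and $\Gamma$ be smooth. Take for $H$ all divergence free $L^2$ fields tangent to $\Gamma$, and for $A$ the operator $\Delta$ with conditions~\eqref{Lions}. These are the absolute boundary conditions of Hodge theory~\cite[Chapter~5, Section~9]{Tay11}. Hence $V=H\cap H^1$, Assumption~\ref{A:basic} holds, and $|\cdot|_{k/2}$ is equivalent to the $H^k$ norm on $\D(A^{k/2})$, for every integer $k\ge0$.

Near $\Gamma$ there are Fermi coordinates $(x,y)$, with $y$ the distance to $\Gamma$, in which
\[
g=\ed y^2+g_{ab}(x,y)\,\ed x^a\ed x^b .
\]
The \emph{double} $M$ consists of two copies of $\Omega$ glued along $\Gamma$. We take $(x,y)$ as smooth coordinates across $\Gamma$, with $y<0$ on the second copy, so the metric has coefficients $g_{ab}(x,|y|)$. If $\Gamma$ is empty, we put $M=\Omega$.

We say that $M$ is \emph{of class $G^r$} if its metric is smooth and every point has a smooth chart in which the coefficients of the metric are $G^r$.

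Suppose the metric of $M$ is smooth. Call a field on $M$ \emph{even} if it is invariant under the reflection that exchanges the two copies; if $\Gamma$ is empty, every field is even. Even extension identifies $H$ with the even divergence free fields on $M$, and smooth even fields satisfy~\eqref{Lions}. Thus $A$, $\Pi$ and $B$ are the restrictions to even fields of the corresponding operators on $M$.

\subsection{Some auxiliary results}
The first two lemmas are classical.

\begin{lemma}\label{L:Picard}
Let $Q$ be a bilinear map on a Banach space, with $|Q(u,v)|\le C_Q|u||v|$. Put $U_1(z)=z$ and $U_m(z)=\sum_{j=1}^{m-1}Q(U_j(z),U_{m-j}(z))$. If $4C_Q|z|<1$, then $u=\sum_mU_m(z)$ converges, solves $u=z+Q(u,u)$, satisfies $|u|\le2|z|$, and is holomorphic in $z$.
\end{lemma}

Indeed, the series is majorized by the Taylor series of $(1-\sqrt{1-4C_Q|z|})/(2C_Q)$.

\begin{lemma}\label{L:two}
Let $E\subset[0,\frac12]$ be compact and of positive measure. There is $\vartheta>0$ with the following property. If $F$ is holomorphic in the unit disc with values in a Hilbert space, $|F|\le1$, and $|F|\le\epsilon$ on $E$, then $|F(\zeta)|\le\epsilon^\vartheta$ for $|\zeta|\le\frac12$.
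\end{lemma}

This is the two-constants theorem for $\log|F|$; see~\cite[Section~4.3]{Ran95}. One takes for $\vartheta$ the minimum on $|\zeta|=\frac34$ of the harmonic measure of $E$.

The next lemma is a version of the method of nested balls (cf.~\cite{Fri58}). Fix $r\ge1$, an integer $n\ge0$, and numbers $R\in(0,1]$, $\tau\ge0$, $\eta>0$. Let $F$ be smooth near the closed ball of radius $R$ centered at $0\in\R^N$. On the concentric ball of radius $\varrho$, let $\|F\|_\varrho$ be the supremum of $|F|$ plus $R^{1/2}$ times its $C^{1/2}$ seminorm. For a sequence $\bF=(F_l)_{l\ge0}$ of such functions, define
\[
[F]_k=\sup_{R/2\le\varrho<R}(R-\varrho)^k\max_{|\gamma|=k}\|\p^\gamma F\|_\varrho,\qquad
\br{\bF}=\sum_{k=0}^n\sum_{l\ge0}\frac{\tau^k\eta^l}{(k+l)!^r}[F_l]_k .
\]
We write $\br{\bF}_0$ for the terms with $k=0$, and $\sS\bF=(F_{l+1})_{l\ge0}$. A function $F$ is identified with the sequence $(F,0,0,\dots)$. For arrays we sum over the entries.

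\begin{lemma}\label{L:br}
There are $C$ and $\tau_0\in(0,1]$, depending only on $N$, such that the following hold for $\tau\le\tau_0$ whenever the brackets are finite.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\br{G\bF}\le\br G\br\bF$ for every function $G$.
\item $\br\bF\le\br\bF_0+\tau\br{\p\bF}$ and $\br{\sS\bF}\le\br{\sS\bF}_0+\frac\tau\eta\br{\p\bF}$.
\item If $y$ is a coordinate and $F=0$ on $\{y=0\}$, then $\br{\p^\gamma(F/y)}\le\br{\p^\gamma\p_yF}$.
\item $\br{\p^2\bF}\le C\br{\Delta_0\bF}+2\br{\p^2\bF}_0$.
\end{enumerate}
\end{lemma}

See Section~\ref{sA:br} for the proof.

\section{Gevrey class regularity}\label{S:gevrey}
\subsection{Gevrey spaces and main theorems}
The space $\D(A^s\ex^{\sigma A^\alpha})$ has the norm $|\ex^{\sigma A^\alpha}u|_s$. We put
\[
\GG_\alpha=\bigcup_{\sigma>0}\D(\ex^{\sigma A^\alpha}).
\]
We say that \emph{property $(\mathrm G_{s,\alpha})$} holds if the following is true. For all $\sigma,\kappa>0$, all $u_0\in\D(A^s)$ and all $h\in L^2((0,1),\D(A^{s-\frac12}\ex^{\sigma A^\alpha}))$, there are $T^*\in(0,1]$ and a solution of~\eqref{evol} such that, with $\varphi(t)=\min\{\sigma,\kappa t^\alpha\}$,
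\begin{equation}\label{reg}
\sup_{0\le t\le T^*}|\ex^{\varphi(t)A^\alpha}u(t)|_s^2+\int_0^{T^*}|\ex^{\varphi(t)A^\alpha}u(t)|_{s+\frac12}^2\,\ed t<\infty .
\end{equation}

\begin{theorem}\label{T:abs}
Under Assumptions~\ref{A:basic} and~\ref{A:triangle}, property $(\mathrm G_{s,\alpha})$ holds for every $s\ge\frac{d-2}4$. The solution is unique. If $s>\frac{d-2}4$, then $T^*$ depends on $u_0$ and $h$ only through their norms.
\end{theorem}

\begin{theorem}\label{T:geo}
Let $\Omega$ and $A$ be as in Section~\ref{sS:double}. Let $\alpha\in(0,1)$ and $s\ge0$, with $s>0$ if $d=3$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $s\ge\frac{d-2}4$ and $\alpha\le\frac12$, and $M$ is of class $G^{1/(2\alpha)}$.
\item Property $(\mathrm G_{s,\alpha})$ holds.
\item There is $\sigma>0$ such that, for all $u_0\in\D(A^s)$ and $h\in L^\infty((0,1),\D(\ex^{\sigma A^\alpha}))$, some solution on some interval $[0,T]$, $T>0$, is bounded in $\D(A^s)$ and satisfies $u(t)\in\GG_\alpha$ for $0<t\le T$.
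\end{enumerate}
In that case the last two assertions of Theorem~\ref{T:abs} hold as well.
\end{theorem}

The geometric obstruction is already visible without a force, for small data made of two modes.

\begin{theorem}\label{T:B}
Let $\Omega$ and $A$ be as in Section~\ref{sS:double}, and let $0<\alpha\le\frac12$. Then $M$ is of class $G^{1/(2\alpha)}$ if and only if
\begin{equation}\label{E}
B(w)\in\GG_\alpha\qquad\text{for all }w\in\EE .
\end{equation}
If~\eqref{E} fails, there are $\varepsilon_0>0$ and a sum $w$ of at most two eigenfunctions with the following property. The solution with $h=0$ and $u_0=\varepsilon w$ satisfies $u(t)\notin\GG_\alpha$ for almost every $(\varepsilon,t)\in(0,\varepsilon_0)\times(0,1)$.
\end{theorem}

\begin{remark}
The conclusion of~\cite[Theorem~3.1]{PR17} is displayed with the constant weight $\sigma$. Its proof gives~\eqref{reg} with the weight $\min\{\sigma,t\}$, and we read it in this way, since $u_0$ is only in $\D(A^s)$. For $\kappa\ge1$ our weight is at least as large on $[0,1]$.
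\end{remark}

\subsection{The bilinear estimate}
For $s\ge\frac{d-2}4$ we put
\begin{equation}\label{theta}
\theta=\max\bigl\{\tfrac18,\tfrac d8-\tfrac s2\bigr\}.
\end{equation}
Then $\theta\le\frac14$, with equality only for $s=\frac{d-2}4$. We first estimate $B$ without the exponential weight. We then recover the weight by averaging over the unitary group $\ex^{\im yA^\alpha}$, so that interactions never have to be counted. Poisson kernels play a related role in the Euclidean argument of~\cite{LR00}.

\begin{lemma}\label{L:bil}
Under Assumptions~\ref{A:basic} and~\ref{A:triangle}, for all $\tau\ge0$,
\[
|\ex^{\tau A^\alpha}B(u,v)|_{s-\frac12}\le C\ex^{\tau\beta}|\ex^{\tau A^\alpha}u|_{s+\theta}\,|\ex^{\tau A^\alpha}v|_{s+\theta},
\]
with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
By density we may take $u,v\in\EE$. Let $u_i$ and $v_i$ be their spectral parts with $4^i\le1+\lambda<4^{i+1}$. Agmon's inequality gives $|u_i|_{L^\infty}\le C2^{id/2}|u_i|_H$. If $i\le j$, then $B(u_i,v_j)$ involves only eigenvalues with $1+\lambda\le C4^j$, by Assumption~\ref{A:triangle}. By skew-symmetry, $|B(u_i,v_j)|_{-1/2}\le C|u_i|_{L^\infty}|v_j|_H$. Since $s\ge0$ and $\frac d4-s\le2\theta$,
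\[
|B(u_i,v_j)|_{s-\frac12}\le C4^{js}2^{id/2}|u_i|_H|v_j|_H\le C4^{-\theta(j-i)}|u_i|_{s+\theta}|v_j|_{s+\theta}.
\]
The case $i>j$ is symmetric. Summing with Young's inequality for sequences proves the lemma for $\tau=0$.

For $\tau>0$ let $p_\tau(y)=\frac{\tau}{\pi(\tau^2+y^2)}$, so that $\ex^{-\tau x}=\int_\R\ex^{\im yx}p_\tau(y)\,\ed y$ for $x\ge0$. The number $x=\lambda_n^\alpha+\lambda_m^\alpha+\beta-\lambda_l^\alpha$ is nonnegative whenever $P_lB(P_nu,P_mv)\ne0$. Hence
\[
\ex^{\tau A^\alpha}B(u,v)=\ex^{\tau\beta}\int_\R\ex^{\im y\beta}\,\ex^{-\im yA^\alpha}B\bigl(\ex^{(\tau+\im y)A^\alpha}u,\ex^{(\tau+\im y)A^\alpha}v\bigr)\,p_\tau(y)\,\ed y .
\]
The operators $\ex^{\im yA^\alpha}$ preserve every norm $|\cdot|_s$, and $\int p_\tau=1$. The case $\tau=0$ now gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{T:abs}}\label{sS:fix}
Let $T\le1$. We measure $u^*=\ex^{\varphi A^\alpha}u$ in the spaces
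\begin{equation}\label{spaces}
\begin{gathered}
\XX_T=C([0,T],\D(A^s))\cap L^2((0,T),\D(A^{s+\frac12})),\\
\YY_T=L^4((0,T),\D(A^{s+\theta})),\qquad\ZZ_T=L^2((0,T),\D(A^{s-\frac12})).
\end{gathered}
\end{equation}
Interpolation and H\"older's inequality give $|v|_{\YY_T}\le CT^{\frac14-\theta}|v|_{\XX_T}$.

Since $\varphi(t)-\varphi(t')\le\kappa(t-t')^\alpha$ and $\alpha<1$, we have
\[
\ex^{(\varphi(t)-\varphi(t'))\lambda^\alpha-\nu(t-t')\lambda}\le C\ex^{-\nu(t-t')(1+\lambda)/2}\qquad(0\le t'\le t\le1,\ \lambda\ge0).
\]
Young's convolution inequality, applied in each eigenspace, shows that the solution of $\dot v+\nu Av=F$ satisfies $|v^*|_{\XX_T}\le C(|v(0)|_s+|F^*|_{\ZZ_T})$. Thus $|z^*|_{\XX_1}$ is bounded by the norms of the data. By Lemma~\ref{L:bil},
\[
|Q(u,v)^*|_{\XX_T}\le C|u^*|_{\YY_T}|v^*|_{\YY_T},
\]
with $C$ independent of $T$.

Now $|z^*|_{\YY_T}\to0$ as $T\to0$, and the convergence is uniform on bounded sets of data if $\theta<\frac14$. Lemma~\ref{L:Picard} gives $u=z+Q(u,u)$ with $u^*\in\YY_{T^*}$, hence with $u^*\in\XX_{T^*}$. Since $u\in L^2(V)$ and $\dot u\in L^2(V')$, the energy equality holds. Finally $u\in L^{4/(4-d)}(V)$, so the solution is unique.
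\qed

\section{Considering manifolds with a Gevrey double}\label{S:suff}
Here we prove that (i) implies (ii) in Theorem~\ref{T:geo}. Let $r=\frac1{2\alpha}\ge1$. We work on $M$, where $|v|_s=|(1+\Delta)^sv|_{L^2}$ for vector fields. For other tensors, $|\cdot|_s$ is a fixed $H^{2s}$ norm. The spaces~\eqref{spaces} are understood with these norms.

\subsection{Commutators}
We use iterated commutators as in Nelson~\cite{Nel59}. Cover $M$ by finitely many charts in which $g$ is $G^r$. In these charts the scalar eigenfunctions of $\Delta$ are $G^r$, by elliptic regularity~\cite{Fri58}. Their linear span is dense in $C^1$, so finitely many of their gradients $X_1,\dots,X_N$ span every tangent space.

Let $L_a=\nabla_{X_a}$, acting on tensors. For a word $I=(i_1,\dots,i_k)$ put $L^I=L_{i_1}\cdots L_{i_k}$ and $\ad^IP=[L_{i_1},[\dots,[L_{i_k},P]\dots]]$. Define
\[
|v|_{s,k}=\sum_{|I|=k}|L^Iv|_s,\qquad\|v\|_{s,\tau}=\sum_{k\ge0}\frac{\tau^k}{k!^r}|v|_{s,k}.
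\]
Call a linear operator $P$ \emph{admissible of order $m$} if, for each $s\in\R$, there is $C$ such that $|(\ad^IP)v|_s\le C^{|I|+1}|I|!^r|v|_{s+m/2}$ for all $I$. We have $L^IP=\sum_J(\ad^JP)L^{I\setminus J}$, where $J$ runs over the subwords of $I$. Therefore
\begin{equation}\label{comm}
\sum_{|I|=k}|[L^I,P]v|_s\le\sum_{j=1}^kC^j\frac{k!^r}{(k-j)!^r}\,|v|_{s+\frac m2,k-j}.
\end{equation}

\begin{lemma}\label{L:adm}
Differential operators of order $m$ with $G^r$ coefficients are admissible of order $m$. The projection $\Pi$ is admissible of order $0$.
\end{lemma}

The proof is in Section~\ref{sA:adm}. The next lemma is a quantitative form of the theorem on elliptic iterates (cf.~\cite{KN62}).

\begin{lemma}\label{L:compare}
Let $s\in\R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $c,\tau_1>0$ such that $|\ex^{c\tau^{2\alpha}\Delta^\alpha}v|_s\le C\|v\|_{s,\tau}$ for $0<\tau\le\tau_1$.
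\item For each $\sigma>0$ there is $\tau>0$ such that $\|v\|_{s,\tau}\le C|\ex^{\sigma\Delta^\alpha}v|_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the $X_a$ span, $\Delta=\sum_{|J|\le2}c_JL^J$ with $G^r$ bundle maps $c_J$. By~\eqref{comm},
\[
|\Delta v|_{s,k}\le C\sum_{j=0}^kC^j\frac{k!^r}{(k-j)!^r}\sum_{i=0}^2|v|_{s,k-j+i}.
\]
For $\tau\le\min\{1,\frac1{2C}\}$ and $K=6C$, induction on $l$ gives
\[
|\Delta^lv|_{s,k}\le K^l\tau^{-k-2l}(k+2l)!^r\|v\|_{s,\tau}.
\]
Hence $\sum_l(2l)!^{-r}|(\tau^2\Delta/2K)^lv|_s\le2\|v\|_{s,\tau}$. With $x=(\tau^2\lambda/2K)^\alpha$, the corresponding spectral multiplier is
\[
\sum_l\Bigl(\frac{x^{2l}}{(2l)!}\Bigr)^r\ge\sup_l\frac{x^{2l}}{(2l)!}\ge\tfrac34\cosh\tfrac x2 .
\]
This proves (a).

(b) For $\mu\ge1$, let $x_k$ be the best constant in $|v|_{s,k}\le x_k|v|_s$ among fields with spectrum in $[0,\mu^2]$. Then $x_0=1$ and $x_1\le C\mu$. Write $|L^Iv|_s=|(1+\Delta)L^Iv|_{s-1}$ and commute $\Delta$ with $L^I$. By~\eqref{comm},
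\[
x_k\le C\mu^2x_{k-2}+\sum_{j=1}^k(Ck^r)^jx_{k-j}\qquad(k\ge2).
\]
By induction, $x_k\le K^k(\mu+k^r)^k$ with $K$ independent of $\mu$. For small $\tau$, these fields therefore satisfy
\[
\|v\|_{s,\tau}\le\sum_k\frac{(2K\tau)^k(\mu^k+k^{rk})}{k!^r}|v|_s\le\bigl(\ex^{r(2K\tau\mu)^{1/r}}+2\bigr)|v|_s .
\]
Decompose a general $v$ into its parts with $\mu-1\le\sqrt\lambda<\mu$, for $\mu=1,2,\dots$. If $r(2K\tau)^{1/r}<\sigma$, summing over $\mu$ gives (b).
\end{proof}

\subsection{The linear estimate}
Fix $K_1>0$. For each of the spaces $E$ in~\eqref{spaces}, put
\[
|v|_{E^\sharp}=\sum_I\Bigl|\frac{(K_1\sqrt t)^{|I|}}{|I|!^r}L^Iv\Bigr|_E .
\]

\begin{lemma}\label{L:heat}
There are $C$ and $T_0\in(0,1]$ such that, for $T\le T_0$, the solution of $\dot v+\nu\Delta v=F$ satisfies $|v|_{\XX_T^\sharp}\le C(|v(0)|_s+|F|_{\ZZ_T^\sharp})$.
\end{lemma}

\begin{proof}
Let $a_0=1$ and $0<a_k/a_{k-1}\le K_1k^{-r}$. For $|I|=k$ put $v_I=a_kt^{k/2}L^Iv$. Then
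\[
\dot v_I+\nu\Delta v_I=\tfrac k{2t}v_I+a_kt^{k/2}\bigl(L^IF-\nu[L^I,\Delta]v\bigr).
\]
If $I'$ is $I$ without its first letter, then
\begin{equation}\label{hardy}
t^{-1/2}|v_I|_s\le C\frac{a_k}{a_{k-1}}|v_{I'}|_{s+\frac12}.
\end{equation}
Put $x_k=\sum_{|I|=k}|v_I|_{\XX_T}$ and $f_k=\sum_{|I|=k}|a_kt^{k/2}L^IF|_{\ZZ_T}$. The energy estimate in the norm $|\cdot|_s$ gives $x_0\le C_0(|v(0)|_s+f_0)$. For $k\ge1$, together with~\eqref{hardy} and the expansion used for~\eqref{comm}, it gives
\[
x_k\le C_0\Bigl(\sqrt k\,\frac{a_k}{a_{k-1}}x_{k-1}+f_k+\sum_{j=1}^k(CK_1\sqrt T)^jx_{k-j}\Bigr).
\]
Here $C_0$ and $C$ do not depend on $k$, $T$, or the choice of the $a_k$.

This estimate is justified by induction on $k$. If $x_0,\dots,x_{k-1}$ are finite, then $v_I$ solves a heat equation with source in $L^2_{\rm loc}((0,T],H^{2s-1})$, so the energy identity holds away from $t=0$. Also~\eqref{hardy} gives $\int_0^T|v_I|_s^2\,\ed t/t<\infty$. We may thus integrate from a sequence of times tending to $0$ along which $|v_I|_s\to0$.

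Choose $a_k/a_{k-1}=\min\{(4C_0\sqrt k)^{-1},K_1k^{-r}\}$. Since $r>\frac12$, the minimum is the second number for all large $k$, so $a_k$ is comparable to $K_1^k/k!^r$. Choose $T_0$ such that $C_0\sum_{j\ge1}(CK_1\sqrt{T_0})^j\le\frac14$. Summing over $k\le n$ gives $\sum_{k\le n}x_k\le2C_0(|v(0)|_s+\sum_kf_k)$, for every $n$.
\end{proof}

\subsection{Proof that (i) implies (ii)}
Choose $K_1$ with $cK_1^{2\alpha}\ge\kappa$, where $c$ is valid in Lemma~\ref{L:compare}(a) for both $s$ and $s+\frac12$. Choose $\tau$ as in Lemma~\ref{L:compare}(b), for the index $s-\frac12$.

If $2K_1\sqrt T\le\tau/N$, each of the $N^k$ terms with $|I|=k$ in $|h|_{\ZZ_T^\sharp}$ is at most $C(2N)^{-k}|\ex^{\sigma A^\alpha}h|_{\ZZ_1}$. By Lemma~\ref{L:heat}, $|z|_{\XX_T^\sharp}$ is then bounded by the norms of the data, for small $T$.

By~\eqref{theta}, the Sobolev product law $H^{2s+2\theta}\cdot H^{2s+2\theta}\subset H^{2s}$ holds. The Leibniz rule gives
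\[
|u\otimes v|_{L^2((0,T),H^{2s})^\sharp}\le C|u|_{\YY_T^\sharp}|v|_{\YY_T^\sharp}.
\]
We have $B(u,v)=\frac12\Pi\diver(u\otimes v+v\otimes u)$, and $\Pi\diver$ is admissible of order one. Hence, for small $T$,
\[
|Q(u,v)|_{\XX_T^\sharp}\le C|B(u,v)|_{\ZZ_T^\sharp}\le C|u|_{\YY_T^\sharp}|v|_{\YY_T^\sharp}.
\]
Moreover $|v|_{\YY_T^\sharp}\le CT^{\frac14-\theta}|v|_{\XX_T^\sharp}$, and $|z|_{\YY_T^\sharp}\to0$ as $T\to0$ by dominated convergence.

We apply Lemma~\ref{L:Picard} in the closed subspace of even divergence free fields in $\YY_T^\sharp$. As in Section~\ref{sS:fix}, we obtain a unique solution $u\in\XX_{T^*}^\sharp$, with the stated dependence of $T^*$ on the data. Lemma~\ref{L:compare}(a), with $\tau=K_1\sqrt t$, gives~\eqref{reg}.
\qed

\section{Necessity of the conditions}\label{S:nec}
Throughout this section $\Omega$ and $A$ are as in Section~\ref{sS:double}. We have
\[
|B(u,v)|_H\le C(|u|_V|v|_{1}+|v|_V|u|_{1}),
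\]
so $Q$ is bounded on $C([0,1],V)\cap L^2((0,1),\D(A))$. For small $u_0\in V$ and small $h\in L^2((0,1),H)$, the unique solution on $[0,1]$ is thus the series in Lemma~\ref{L:Picard}. It extends holomorphically to complex data.

\subsection{From the solutions to the nonlinear term}

\begin{proposition}\label{P:ae}
Let $\alpha\in(0,1)$. If~\eqref{E} fails, then the last assertion of Theorem~\ref{T:B} holds.
\end{proposition}

\begin{proof}
There are eigenfunctions $w'$, $w''$, with eigenvalues $\lambda'$, $\lambda''$, such that $B(w',w'')\notin\GG_\alpha$. If they can be chosen equal, take $w=w'=w''$. Otherwise $B(w'),B(w'')\in\GG_\alpha$, and we take $w=w'+w''$.

Fix $t\in(0,1)$. Then $Q(\ex^{-\nu\cdot A}w',\ex^{-\nu\cdot A}w'')(t)=-m(A)B(w',w'')$, where
\[
\frac c{1+\lambda}\le m(\lambda)=\int_0^t\ex^{-\nu(t-t')\lambda-\nu t'(\lambda'+\lambda'')}\,\ed t'\le1 .
\]
Let $u^\varepsilon$ be the solution issued from $\varepsilon w$. These bounds show that the coefficient of $\varepsilon^2$ in $u^\varepsilon(t)$ is not in $\GG_\alpha$.

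Choose $\varepsilon_0$, independent of $t$, such that $u^\varepsilon(t)$ is holomorphic and bounded by $1$ in $H$ for $|\varepsilon|<2\varepsilon_0$. For an integer $N\ge1$, suppose that the compact set
\[
\{\varepsilon\in[0,\varepsilon_0]:|\ex^{A^\alpha/N}u^\varepsilon(t)|_H\le N\}
\]
has positive measure. Lemma~\ref{L:two}, applied to $P_{\ge\lambda}u^\varepsilon(t)$, bounds this function by $C\ex^{-\vartheta\lambda^\alpha/N}$ for $|\varepsilon|\le\varepsilon_0$ and all $\lambda$. By Cauchy's formula, the coefficient of $\varepsilon^2$ is then in $\GG_\alpha$, a contradiction. All these sets are therefore null. The set of pairs $(\varepsilon,t)$ with $u^\varepsilon(t)\in\GG_\alpha$ is a countable union of closed sets, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{From the nonlinear term to the metric}\label{sS:metric}

\begin{proposition}\label{P:metric}
Let $0<\alpha\le\frac12$ and $r=\frac1{2\alpha}$. If~\eqref{E} holds, then $M$ is of class $G^r$.
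\end{proposition}

The idea is to regard $g$ as an unknown in an elliptic system, together with $A^lu$ and $A^lB(u)$ for a few $u\in\EE$. The system degenerates on $\Gamma$, which requires a separate argument in each dimension. We begin with what the two cases have in common.

If $w\in\GG_\alpha$, there is $K$ such that
\begin{equation}\label{iter}
|A^lw|_{C^k}\le C_kK^{2l}(2l)!^r\qquad\text{for all }k,l\ge0 .
\end{equation}
This follows from $x^{2l}\le(2l)!\,\ex^x$, with $x$ a small multiple of $\lambda^\alpha$, and the Sobolev embedding. All the sequences used below satisfy bounds $|F_l|_{C^k}\le C_kK^ll!^r$, with $K$ independent of $k$. We fix $\eta<1/K$, so that their brackets are finite. Constants are then independent of $n$, of $\tau\le\tau_0$, and of small $R$.

Let $F$ be a fixed smooth array with $\tau\br{\p F}\le CR$. Lemma~\ref{L:br}(b) gives $\br{F-F(0)}\le CR$. If $\Phi$ is real analytic near $F(0)$, its power series and Lemma~\ref{L:br}(a) give
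\begin{equation}\label{compose}
\br{\Phi(F)-\Phi(F(0))}\le CR\qquad\text{for small }R.
\end{equation}
In each dimension we define a finite sum $\NN$ of brackets and prove
\begin{equation}\label{close}
\tau\NN\le R\quad\Longrightarrow\quad\NN\le C(1+R\NN).
\end{equation}
Fix then a small $R\le\frac1{2C}$. Since $\NN$ is a polynomial in $\tau$, continuity gives $\NN\le2C$ for $\tau\le\min\{\tau_0,\frac R{4C}\}$, uniformly in $n$. A function whose bracket is bounded uniformly in $n$, for some $\tau>0$, is $G^r$ near $0$.

\subsection{Proof of Proposition~\ref{P:metric} for $d=2$}
Take isothermal coordinates centered at a given point, so that $g=\rho(\ed x^2+\ed y^2)$. At a point of $\Gamma$, take for $y\ge0$ a harmonic function vanishing on $\Gamma$ with nonzero gradient, and for $x$ its conjugate.

For $u\in\EE$ write locally $u=\rho^{-1}(-\psi_y,\psi_x)$, with $\psi=0$ on $\Gamma$. The vorticities $\omega=\rho^{-1}\Delta_0\psi$ of $u$ and $f$ of $B(u)$ satisfy
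\begin{equation}\label{2d}
\rho f=\psi_x\omega_y-\psi_y\omega_x .
\end{equation}
For each $F\in\{\psi,\omega,f\}$ define a sequence $\bF$ by $F_{2l}=(\rho^{-1}\Delta_0)^lF$ and $F_{2l+1}=0$. Then
\begin{equation}\label{2dsys}
\Delta_0\bF=\rho\,\sS^2\bF .
\end{equation}
Apart from $\psi$, the nonzero terms are, up to sign, vorticities of fields $A^lu$ or $A^lB(u)$. By~\eqref{E}, all terms vanish on $\Gamma$ and obey the bounds that follow from~\eqref{iter}.

\subsubsection{Interior points}
There is a compactly supported stream function for which $f(0)\ne0$. By approximation, we can choose $u\in\EE$ with $f(0)\ne0$. Then~\eqref{2d} expresses $\rho$ as an analytic function of $\p^{\le1}(\psi,\omega,f)$.

Let $\NN=1+\sum_{\bF}\br{\p^{\le2}\bF}$, and suppose $\tau\NN\le R$. Then $\br\rho\le C$ by~\eqref{compose}. Lemma~\ref{L:br}(b) gives $\br{\p^{\le1}\bF}+\br{\sS^2\bF}\le C$. By~\eqref{2dsys} and Lemma~\ref{L:br}(d), $\NN\le C$. This proves~\eqref{close}. Hence $\br\rho$ is bounded uniformly in $n$, and $\rho$ is $G^r$.

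\subsubsection{Boundary points}
Now $f(0)=0$, but we can choose $u\in\EE$ with $f_y(0)\ne0$. To see this, prescribe successively the normal derivatives of a compactly supported $\psi$ so that $(\rho^{-1}\Delta_0)^l\psi=0$ on $\Gamma$ for $l\le3$, while $\psi_y=x$ and $\omega_y=1$ on $\Gamma$ near $0$. Then $\rho f_y=1$ at $0$. The associated field is in $\D(A^3)$, so it is a limit in $C^3$ of elements of $\EE$.

We remove the degeneracy by passing to $\R^4$. For $(x,Y)\in\R\times\R^3$ put
\[
\tilde\rho(x,Y)=\rho(x,|Y|),\qquad\tilde F_l(x,Y)=F_l(x,|Y|)/|Y| .
\]
These functions are Lipschitz. They satisfy~\eqref{2dsys} in $\R^4$ away from the line $Y=0$, hence also across it in the sense of distributions. Equation~\eqref{2d} becomes
\begin{equation}\label{2dlift}
\tilde\rho\tilde f=\tilde\psi_x(\tilde\omega+Y\cdot\nabla_Y\tilde\omega)-\tilde\omega_x(\tilde\psi+Y\cdot\nabla_Y\tilde\psi),\qquad\tilde f(0)\ne0 .
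\end{equation}
If $\tilde\rho$ and all $\tilde F_l$ are $C^{k,1/2}$ near $0$, Schauder theory shows that all $\tilde F_l$ are $C^{k+2,1/2}$. Then $\tilde\rho$ is $C^{k+1,1/2}$ by~\eqref{2dlift}. All these functions are therefore smooth where $\tilde f\neq0$.

Interior estimates now bound the $C^k$ norm of $\tilde F_l$ by the supremum norms of $\tilde F_l,\dots,\tilde F_{l+2k}$ on a larger ball. So the lifted sequences obey the required bounds, with a larger $K$. The argument for interior points applies in $\R^4$, with~\eqref{2dlift} in place of~\eqref{2d}, and shows that $\tilde\rho$ is $G^r$.

Restricting to $Y=(y,0,0)$, we find that $\rho(x,|y|)(\ed x^2+\ed y^2)$ is a $G^r$ metric. It is invariant under $y\mapsto-y$, so its Fermi coordinates are those of the double. This is the desired chart on $M$.
\qed

\subsection{Proof of Proposition~\ref{P:metric} for $d=3$}\label{sS:3d}
We work in an oriented chart. For a smooth divergence free $u$, let $v=\curl u$ and $f=\curl B(u)$. Then $f=[u,v]$. Lowering the index in this Lie bracket gives
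\begin{equation}\label{3d}
u^iv^jZ_{ijk}=u^i\p_iv_k-v^i\p_iu_k-f_k,\qquad Z_{ijk}\coloneqq\p_ig_{jk}-\p_jg_{ik}.
\end{equation}

\subsubsection{The double is smooth}
Use Fermi coordinates, with $a,b\in\{1,2\}$. Suppose that there is an odd $m$ for which $k_{ab}=\p_y^mg_{ab}|_{y=0}$ does not vanish identically, and take the least one. Call a function \emph{even (odd) to order $j$} if its Taylor polynomial in $y$ of degree $j-1$ is even (odd). Thus $g_{ab}$ is even to order $m$.

Let $w\in\GG_\alpha$ and $w^{(l)}=\curl^lw$. We claim that, to order $m$, the tangential components of $w^{(l)}$ have the parity of $l$, and the normal component has the opposite parity. To order one, this is~\eqref{Lions} for the fields $A^jw$. The equations
\[
\p_yw^{(l)}_a=\p_aw^{(l)}_y\pm\sqrt{\bar g}\,(w^{(l+1)})^{3-a},\qquad
\p_y\bigl(\sqrt{\bar g}\,(w^{(l)})^y\bigr)=-\p_a\bigl(\sqrt{\bar g}\,(w^{(l)})^a\bigr)
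\]
carry the claim, for all $l$ at once, from order $j<m$ to order $j+1$. The first equation then also shows that $\p_yw_a^{(l)}$ has the parity of $l+1$ to order $m$.

Apply this to $u\in\EE$ and to $B(u)$. For $k=a$, the right side of~\eqref{3d} is odd to order $m$. So are the terms on the left in which $i$ and $j$ are both tangential. Therefore $(u^yv^b-u^bv^y)\p_yg_{ab}$ is odd to order $m$. Its coefficient of $y^{m-1}$ must vanish, that is,
\begin{equation}\label{obstr}
v^yu^bk_{ab}=0\quad\text{on }\Gamma .
\end{equation}
Every smooth $u\in\D(A)$ lies in $\D(A^{3/2})$, hence is a limit in $C^1$ of elements of $\EE$. So~\eqref{obstr} holds for all such $u$.

Given a compactly supported one-form $\varpi$ on $\Gamma$, and a cutoff $\chi$ equal to $1$ near $0$, define $u$ by
\begin{equation}\label{Psi}
\sqrt{\bar g}\,u^a=\p_y\Psi^a,\quad\sqrt{\bar g}\,u^y=-\p_a\Psi^a,\quad\Psi^a=\chi(y)\int_0^y\sqrt{\bar g}\,g^{ab}\varpi_b(x)\,\ed y' .
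\end{equation}
This field is divergence free and tangent to $\Gamma$, and $u_a=\varpi_a(x)$ near $\Gamma$. It therefore satisfies~\eqref{Lions}. At a given point of $\Gamma$, the values of $u^b$ and $v^y$ can be chosen freely through $\varpi$ and $\ed\varpi$. Thus~\eqref{obstr} gives $k_{ab}=0$, a contradiction. All odd normal derivatives of $g_{ab}$ vanish on $\Gamma$, so the metric of $M$ is smooth.

\subsubsection{Choice of coordinates and fields}
We use harmonic coordinates on $M$, as in~\cite{DK81}, centered at a given point and with $g_{ij}(0)=\delta_{ij}$. At a point of $\Gamma$ we take $x^1,x^2$ even and $y=x^3$ odd. Such coordinates are obtained by solving the Dirichlet problem on a small symmetric ball, with the Fermi coordinates as data.

Put $q^{ij}=u^iv^j-u^jv^i$. At an interior point let $q^*=q^{12}$. At a boundary point $q^{12}$ is odd in $y$, and we let $q^*=q^{12}/y$. We claim that there are three fields in $\EE$ for which the rows $(q^{13},q^{23},q^*)$ form an invertible matrix at $0$.

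By approximation, it suffices to find smooth even divergence free fields with this property. At an interior point, $u(0)$ and $v(0)$ can be arbitrary. At a boundary point, take
\[
\sqrt{\bar g}\,u=(c_1-c_3x^2+c_4y^2,\ c_2,\ 0)\quad\text{near }0,
\]
and extend it by cutting off its potential $\Psi$ as in~\eqref{Psi}. The row at $0$ is
\[
(c_1v^3,\ c_2v^3,\ c_1\p_yv^2-c_2\p_yv^1).
\]
We can prescribe $v^3(0)$ through $c_3$, and then $\p_yv^2(0)$ through $c_4$. These rows span $\R^3$, which proves the claim.

For the three chosen fields, let $\bW$ run over the nine sequences of covariant components of $(\curl^lw)_{l\ge0}$, with $w\in\{u,v,f\}$. By~\eqref{E} and~\eqref{iter}, they obey the required bounds. Let $\diver_0$ and $\curl_0$ be the Euclidean operators. In harmonic coordinates,
\begin{gather}
\diver_0\bW=(\delta^{jk}-g^{jk})\p_j\bW_k,\qquad(\curl_0\bW)^j=\sqrt{\bar g}\,g^{jk}(\sS\bW)_k,\label{divcurl}\\
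\Theta_i\coloneqq\sum_j\bigl(\p_jg_{ji}-\tfrac12\p_ig_{jj}\bigr)=(\delta^{jk}-g^{jk})\bigl(\p_jg_{ki}-\tfrac12\p_ig_{jk}\bigr).\label{gauge}
\end{gather}

\subsubsection{The estimate}
Let $\NN=1+\br{\p^{\le2}g}+\sum_{\bW}\br{\p^{\le3}\bW}$, and suppose $\tau\NN\le R$. Call a quantity \emph{negligible} if its bracket is at most $C(1+R\NN)$.

By \emph{lower order functions} we mean $\p^{\le1}g$, $\p^{\le2}(u_k,v_k,f_k)$ and $q^*$, for the three chosen fields. Each such function $F$ satisfies $\br{\p F}\le C\NN$, so~\eqref{compose} applies to them. For $q^*$ this follows from the assertion for the others, the chain rule, and Lemma~\ref{L:br}(c). In particular $\br{\delta^{jk}-g^{jk}}\le CR$, and $\p\Theta$ is negligible by~\eqref{gauge}. Also $\br{\p^{\le2}\bW}+\br{\p^{\le2}\sS\bW}\le C$, by Lemma~\ref{L:br}(b).

\smallskip\noindent
{\bf Claim.} \emph{Fix $i$. If $\p Z_{ijk}$ is negligible for all $j,k$, then so are $\p_i\p g$ and $\p_i\p^2\bW$.}

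\smallskip
Indeed, direct expansion gives
\[
\Delta_0g_{ik}=\p_i\Theta_k+\p_k\Theta_i+\sum_j(\p_kZ_{ijj}-\p_jZ_{ijk}).
\]
By Lemma~\ref{L:br}(d), $\p^2g_{ik}$ is negligible for every $k$. Hence so is $\p\p_ig_{jk}=\p Z_{ijk}+\p\p_jg_{ik}$.

Next insert~\eqref{divcurl} in $\Delta_0=\nabla_0\diver_0-\curl_0^2$. Then $\Delta_0\p_i\bW$ is a sum of three kinds of terms: products of $\delta^{jk}-g^{jk}$ with $\p^3\bW$, products of $\p_i\p g$ with factors of bounded bracket, and terms of bounded bracket. All are negligible, and Lemma~\ref{L:br}(d) proves the Claim.

\smallskip
The left side of~\eqref{3d} is $\sum_{i<j}q^{ij}Z_{ijk}$. Differentiate~\eqref{3d} once, for each of the three fields, and solve the resulting linear system. At an interior point this expresses every $\p Z_{ijk}$ as an analytic function of lower order functions. The Claim, for $i=1,2,3$, gives~\eqref{close}.

At a boundary point, we obtain such expressions for
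\[
\p Z_{13k},\qquad\p Z_{23k},\qquad y\,\p Z_{12k}.
\]
The Claim for $i=3$ shows that $\p_y\p g$ and $\p_y\p^2\bW$ are negligible. Since $\br{\p_yq^*}\le\br{\p_y^2q^{12}}$, the $y$-derivative of every lower order function is negligible. By the chain rule, so is $\p_y(y\,\p Z_{12k})$. Lemma~\ref{L:br}(c) now shows that $\p Z_{12k}$ is negligible. The Claim for $i=1,2$ again gives~\eqref{close}.

In both cases $\br g$ is bounded uniformly in $n$ for some $\tau>0$, so $g$ is $G^r$ near $0$.
\qed

\subsection{The exponent $\alpha$}

\begin{proposition}\label{P:alpha}
Suppose that the metric of $M$ is smooth and $\alpha>\frac12$. Then statement \textup{(iii)} of Theorem~\ref{T:geo} fails, even for $u_0=0$.
\end{proposition}

\begin{proof}
Suppose that it holds for $u_0=0$. We derive a decay rate common to all the terms $U_m$. We then contradict it by letting $n+1$ waves of frequency about $\mu$ produce the frequency $n\mu$.

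\smallskip\noindent
{\bf A uniform bound.}
Let $\|h\|$ be the norm of $L^\infty((0,1),\D(\ex^{\sigma A^\alpha}))$. Choose $\varepsilon_0$ such that the solution $u^h$ is holomorphic in $h$, and bounded by $1$ in $H$, for $\|h\|<5\varepsilon_0$. The closed real ball $\mathcal K=\{\|h\|\le\varepsilon_0\}$ is covered by the closed sets
\[
\{h\in\mathcal K:|\ex^{A^\alpha/N}u^h(1/j)|_H\le N\},\qquad j,N=1,2,\dots
\]
By Baire's theorem, one of them contains a neighborhood in $\mathcal K$ of some $h_0$. Put $t_0=1/j$.

For $h\in\mathcal K$, apply Lemma~\ref{L:two} to $\zeta\mapsto P_{\ge\lambda}u^{h_0+2\zeta(h-h_0)}(t_0)$, with $E$ a fixed short interval starting at $0$. At $\zeta=\frac12$ we obtain $|P_{\ge\lambda}u^h(t_0)|_H\le C\ex^{-c\lambda^\alpha}$, uniformly in $\mathcal K$. Apply the lemma again to $\zeta\mapsto P_{\ge\lambda}u^{\zeta h}(t_0)$, and use Cauchy's formula. With $z$ as in~\eqref{zQ}, we get
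\begin{equation}\label{unif}
|P_{\ge\lambda}U_m(z)(t_0)|_H\le C_m\|h\|^m\ex^{-\tau\lambda^\alpha},
\end{equation}
where $\tau>0$ does not depend on $m$. By polarization, the same bound holds for the associated complex $m$-linear map.

\smallskip\noindent
{\bf Waves.}
Take an interior chart in which $g_{ij}(0)=\delta_{ij}$ and $\frac12|\xi|<|\xi|_g<2|\xi|$ for nonzero covectors. Let $\chi$ be a cutoff in this chart, with $\chi(0)=1$. For a nonzero linear function $\Phi$, a \emph{wave of phase $\Phi$ and order $q$} is a family of divergence free fields of the form
\[
\mu^qa_\mu(t,x)\ex^{\im\mu\Phi(x)}+O(\mu^{-\infty}),\qquad a_\mu\sim a+\mu^{-1}a'+\cdots\qquad(\mu\to\infty).
\]
The amplitudes are smooth, supported in $\supp\chi$, and zero for $t\le t_0/2$. The fields are extended evenly to $M$, and the remainder is measured in $C([0,1],H^k(M))$ for every $k$. The leading amplitude satisfies $\ed\Phi(a)=0$. We use three standard facts.

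First, differential operators and the pseudodifferential operator $\Pi$ preserve such expansions. They act on the leading amplitude by their principal symbols at $\mu\,\ed\Phi$; see~\cite[Chapter~VIII, Section~7]{Tay81}.

Second, if $F$ is a wave of order $q$, the solution of $\dot v+\nu Av=F$, $v(0)=0$, is a wave of order $q-2$ with leading amplitude $a/(\nu|\ed\Phi|_g^2)$. The amplitudes are found by successive division by $\nu|\ed\Phi|_g^2$, and the energy estimate controls the remainder.

Third, if $c_1<|\ed\Phi|_g<c_2$ on $\supp\chi$, the part of the wave with spectrum outside $[c_1^2\mu^2,c_2^2\mu^2]$ is $O(\mu^{-\infty})$. Indeed, successive division by $\mu^2|\ed\Phi|_g^2-\lambda$ shows that the coefficient along an eigenfunction with such an eigenvalue $\lambda$ is $O((\mu^2+\lambda)^{-\infty})$. The number of eigenvalues grows polynomially.

\smallskip\noindent
{\bf The interaction.}
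Write $\xi^\perp=(-\xi_2,\xi_1)$, adding a zero third component if $d=3$. Let $\phi_0=2x^2$ and $\phi_1=x^1$. Let $w_i$ be the part with $\lambda\le16\mu^2$ of the divergence free field
\[
(\im\mu\sqrt{\bar g})^{-1}\nabla_0^\perp(\chi\ex^{\im\mu\phi_i}).
\]
Take a smooth $\gamma(t)$ that vanishes for $t\le t_0/2$, with $\gamma(t_0)=1$. Then $z_i=\gamma w_i$ is a wave of phase $\phi_i$ and order $0$. It corresponds to the force $h_i=-(\dot\gamma+\nu\gamma A)w_i$, and
\[
\|h_i\|\le C\mu^2\ex^{\sigma(4\mu)^{2\alpha}}.
\]

Let $U_{p,q}$ be the coefficient of $\epsilon_0^p\epsilon_1^q$ in $U_{p+q}(\epsilon_0z_0+\epsilon_1z_1)$. It is a wave of phase $p\phi_0+q\phi_1$ and order $1-p-q$. For $q\ge2$ the leading amplitude of $U_{0,q}$ vanishes, because all the leading amplitudes involved are annihilated by $\ed\phi_1$. So only $2Q(z_1,U_{1,q-1})$ contributes to the leading amplitude $a_q$ of $U_{1,q}$.

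Put $\xi_q=(q,2)$, and let $\pi_q$ be the projection orthogonal to $\xi_q$. At $(t,x)=(t_0,0)$ we have $a_0=\xi_0^\perp$ and
\[
a_q=\frac{-\im}{\nu|\xi_q|^2}\,\pi_q\bigl((\xi_{q-1}\cdot e_2)a_{q-1}+(e_1\cdot a_{q-1})e_2\bigr).
\]
Hence $a_q=c_q\xi_q^\perp$ at this point, with
\[
c_q=\frac{-2\im\,((q-1)^2+3)}{\nu(q^2+4)^2}\,c_{q-1}\ne0 .
\]
The phase of $U_{1,n}$ satisfies $|\ed\Phi|_g>n/2$. By the third fact and~\eqref{unif}, with $\lambda=(n\mu/2)^2$, we obtain for fixed $n$ and large $\mu$
\[
c\mu^{-n}\le C\mu^{2n+2}\exp\Bigl(\mu^{2\alpha}\bigl((n+1)\sigma4^{2\alpha}-\tau(n/2)^{2\alpha}\bigr)\Bigr).
\]
Since $2\alpha>1$, the exponent is negative for a large fixed $n$. Letting $\mu\to\infty$ gives a contradiction.
\end{proof}

\subsection{The exponent $s$}
We combine Baire's theorem with the mechanism of~\cite{Luo24}: in a thin vortex, the axial velocity is mixed like a passive scalar.

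\begin{proposition}\label{P:s}
Let $d=3$, $0<s<\frac14$, and $h=0$. The data $u_0\in\D(A^s)$ for which some solution is bounded in $\D(A^s)$ on some interval $[0,T]$, $T>0$, form a meager set.
\end{proposition}

\begin{proof}
Let $\mathcal F_N$ be the set of data having a solution with $|u(t)|_s\le N$ on $[0,1/N]$. It is closed, by the usual compactness of Leray--Hopf solutions. Suppose that it contains a ball. We may take its center $w$ in $\EE$.

Take an interior chart with $\bar g=1$ and $g_{ij}(0)=\delta_{ij}$. Fix $0<\epsilon<1-4s$ and a small $c_*>0$. For large $\mu$ put
\[
\delta=\mu^{-\epsilon},\qquad\ell=(\mu\delta)^{-1},\qquad m=c_*\mu^{-2s},\qquad a=m\mu\ell^{-1/2}.
\]
Then $\delta$, $\ell$ and $\mu/a$ tend to $0$ as $\mu\to\infty$.

Let $(\varrho,\phi)$ be polar coordinates of $(\mu x^1,\mu x^2)$. Put $Z=x^3/\ell$ and $J=(-\mu x^2,\mu x^1,0)$. Choose functions $\chi\not\equiv0$ and $\chi_1$ of $(\varrho,Z)$ in $C_c^\infty((1,2)\times(-1,1))$, with $\chi_1=\varrho$ on $\supp\chi$. With $\Xi=\phi-a\mu t\varrho$, define
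\[
v=a\chi_1J,\qquad\tilde v=a\bigl(\chi\cos\Xi\;e_3-\delta\,\p_Z\chi\,\sin\Xi\;J\bigr),\qquad U=w+v+\tilde v .
\]
Both $v$ and $\tilde v$ are divergence free, and their $L^2$ norms are at most $Cm$. Interpolation between $H$ and $V$ gives $|U(0)-w|_s\le Cm\mu^{2s}=Cc_*$. Fix $c_*$ so small that $U(0)\in\mathcal F_N$, and let $u$ be the corresponding solution.

Fix $T\ge1$ and let $t_*=T/(a\mu)$. On $\supp\chi$ we have $\p_t\Xi+v\cdot\nabla_0\Xi=0$. The term $v\cdot\nabla_0v$ is balanced by the horizontal gradient of the compactly supported pressure
\[
p=-a^2\int_\varrho^\infty\varrho'\chi_1(\varrho',Z)^2\,\ed\varrho' .
\]
Consider the remaining terms of $\p_tU+\nabla_UU+\nu\Delta U+\nabla p$ for $t\le t_*$. Those involving only $w$ are bounded. The others are supported in a set of volume $O(\mu^{-2}\ell)$ and have the following sizes:
\begin{itemize}
\item $O(a^2\mu\delta)$, from vertical derivatives and from the second term of $\tilde v$;
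\item $O(a^2\mu\ell)$, from the variation of the metric;
\item $O(a\mu^2)$, from viscosity and from the interaction with $w$.
\end{itemize}
These constants may depend on $T$. Consequently
\[
\int_0^{t_*}|\dot U+\nu AU+B(U)|_H\le C_T\,m(\delta+\ell+\mu/a)+Ct_*=o(m).
\]
Since $\int_0^{t_*}|\nabla U|_{L^\infty}\le C_T$, estimate~\eqref{stab} gives
\[
y\coloneqq u(t_*)-w=v+\tilde v(t_*)+o(m)\quad\text{in }H .
\]
Thus $(y,\tilde v(t_*))_H=(c_0+o(1))m^2$, where $c_0=\pi\iint\chi^2\varrho\,\ed\varrho\,\ed Z>0$.

For $K\ge1$ write $y=y'+y''$, with $y''=P_{\ge K^2\mu^2}y$. For large $\mu$,
\[
|y''|_H\le N(K\mu)^{-2s}=\frac N{c_*}K^{-2s}m,\qquad|y'|_V\le CK\mu m .
\]
At time $t_*$ we have $\cos\Xi=-T^{-1}\p_\varrho\sin\Xi$. Integration by parts gives
\[
|(y',\tilde v(t_*))_H|\le CT^{-1}m(\mu^{-1}|y'|_V+|y'|_H)+o(m^2).
\]
Letting $\mu\to\infty$, we find $c_0\le CK/T+CNK^{-2s}/c_*$, with $C$ independent of $K$ and $T$. This is false if we choose first $K$ and then $T$ large. So each $\mathcal F_N$ has empty interior.
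\end{proof}

\subsection{Proof of Theorems~\ref{T:geo} and~\ref{T:B}}
Section~\ref{S:suff} shows that (i) implies (ii), together with the last assertion of Theorem~\ref{T:geo}. Clearly (ii) implies (iii).

Assume (iii). Proposition~\ref{P:ae} gives~\eqref{E}. By Proposition~\ref{P:metric}, applied with $\min\{\alpha,\frac12\}$, the metric of $M$ is smooth. Proposition~\ref{P:alpha} then gives $\alpha\le\frac12$, and so $M$ is of class $G^{1/(2\alpha)}$. If $d=3$, Proposition~\ref{P:s} gives $s\ge\frac14$. This proves (i), and Theorem~\ref{T:geo} follows.

If $M$ is of class $G^{1/(2\alpha)}$, then (iii) holds with $s=\frac12$, and hence so does~\eqref{E}. The rest of Theorem~\ref{T:B} is contained in Propositions~\ref{P:ae} and~\ref{P:metric}.
\qed

\section{Examples}\label{S:examples}

\subsection{Sphere and Hemisphere}
In both cases $M$ is the round sphere. Property $(\mathrm G_{s,1/2})$ holds for every $s\ge0$, whereas~\cite{CRT99,PR17} require $s>\frac12$. On the three-dimensional sphere and hemisphere it holds for $s\ge\frac14$.

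\subsection{Torus, Cylinder and Rectangle}
For the Torus and the Cylinder, $M$ is a flat torus. The Rectangle has corners, so we use Theorem~\ref{T:abs}. By reflection, its eigenfunctions are trigonometric polynomials on a torus, and Assumption~\ref{A:triangle} holds with $\alpha=\frac12$ and $\beta=0$ (cf.~\cite[Section~5.4]{PR17}). In these flat cases we recover the range $s\ge\frac{d-2}4$, which is also accessible by Fourier series.

\subsection{Analytic manifolds}
Property $(\mathrm G_{s,1/2})$ holds for $s\ge\frac{d-2}4$ on every closed real analytic manifold of dimension $d\in\{2,3\}$. It also holds on the half of an ellipsoid cut along a plane of symmetry, and on compact hyperbolic manifolds with totally geodesic boundary. No knowledge of the eigenfunctions is needed.

\subsection{Intermediate classes}
Let $r>1$, and let $\rho>0$ be a function on the two-dimensional Torus that is $G^r$ but not $G^{r'}$ for any $r'<r$. Consider the metric $\rho(\ed x^2+\ed y^2)$. Isothermal coordinates are harmonic, so no other charts give a better Gevrey class. Hence $(\mathrm G_{s,\alpha})$ holds exactly when $\alpha\le\frac1{2r}$.

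\subsection{Euclidean domains and spherical caps}
If the metric of $M$ is smooth, then $\Gamma$ is the fixed set of an isometry, so it is totally geodesic. This is never the case for a smooth bounded domain in $\R^d$, nor for a spherical cap other than the Hemisphere. There Gevrey regularity fails for every $\alpha$, already for small unforced solutions.

A totally geodesic boundary is not sufficient. On $\mathbb S^1\times[0,1]$, the analytic metric $\ed y^2+(1+y^3(1-y)^3)\,\ed x^2$ has geodesic boundary, but its double is not smooth.

\appendix
\section{Proofs of the auxiliary lemmas}

\subsection{Proof of Lemma~\ref{L:br}}\label{sA:br}
The norm $\|\cdot\|_\varrho$ is submultiplicative, so $[GF_l]_k\le\sum_j\binom kj[G]_j[F_l]_{k-j}$. Since $\binom kj\le\binom{k+l}j^r$, we obtain (a). Both inequalities in (b) follow from $[F]_k\le[\p F]_{k-1}$ by shifting indices.

For (c), write $F(x,y)/y=\int_0^1\p_yF(x,ty)\,\ed t$. The map $(x,y)\mapsto(x,ty)$ sends each ball into itself and does not increase distances. Differentiating under the integral only produces powers of $t\le1$.

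For (d), let $E_1$ be the fundamental solution of $\Delta_0$, multiplied by a radial cutoff supported in the unit ball and equal to $1$ near $0$. Put $E_\delta=\delta^{2-N}E_1(\cdot/\delta)$. Then
\[
F=E_\delta*\Delta_0F+k_\delta*F,\qquad k_\delta=\delta^{-N}k_1(\cdot/\delta),
\]
with $k_1$ smooth and supported in the unit ball. Convolution with $\p^2E_\delta$ is a singular integral that annihilates constants. By the H\"older estimate for singular integrals and scaling, it maps $\|\cdot\|_{\varrho+\delta}$ to $\|\cdot\|_\varrho$ with a bound independent of $\delta\le R$. Also $|\p k_\delta|_{L^1}\le C/\delta$.

For $|\gamma|=k\ge1$, apply $\p^\gamma\p^2$ to the identity and move one derivative onto $k_\delta$. Take $\delta=(R-\varrho)/(k+1)$, so that $(R-\varrho)^k\le\ex(R-\varrho-\delta)^k$. We obtain
\[
[\p^2F]_k\le C[\Delta_0F]_k+Ck[\p^2F]_{k-1}.
\]
Summation gives $\br{\p^2\bF}\le\br{\p^2\bF}_0+C\br{\Delta_0\bF}+C\tau\br{\p^2\bF}$. This proves (d) for $C\tau\le\frac12$.
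\qed

\subsection{Proof of Lemma~\ref{L:adm}}\label{sA:adm}
Let $P$ be a differential operator of order $m$. Since $L_a$ has scalar principal symbol, $[L_a,P]$ also has order $m$. In a chart, its coefficients are obtained from those of $P$ by a fixed first order operator with $G^r$ coefficients. By the Leibniz rule and induction on $k$, the coefficients $c_I$ of $\ad^IP$ satisfy
\[
|\p^\gamma c_I|\le CK^kC^{k+|\gamma|}(k+|\gamma|)!^r,\qquad|I|=k .
\]
The norm of $\ad^IP$ between given Sobolev spaces involves only a fixed number of derivatives of $c_I$. Hence $P$ is admissible.

Products of admissible operators are admissible, by the Leibniz rule for $\ad^I$. Suppose that $P$ is admissible and is an isomorphism from $H^{2s+m}$ to $H^{2s}$ for all $s$. Let $y_k$ be the largest norm of $\ad^IP^{-1}\colon H^{2s}\to H^{2s+m}$ with $|I|=k$. Applying $\ad^I$ to $PP^{-1}=1$ gives
\[
y_k\le\sum_{j=1}^kC^j\frac{k!^r}{(k-j)!^r}\,y_{k-j}.
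\]
Thus $y_k\le y_0(2C)^kk!^r$, and $P^{-1}$ is admissible of order $-m$.

Let $\pi_0$ be the projection of scalar functions onto constants. Since $L_a\pi_0=0$, the operator $\ad^I\pi_0$ is, up to sign, the average against the function obtained by applying $|I|$ of the adjoints $L_a^*$ to $1$. That function obeys the same bounds as $c_I$, so $\pi_0$ is admissible of every order. Therefore $(\Delta+\pi_0)^{-1}$ is admissible of order $-2$, and
\[
\Pi=1+\nabla(\Delta+\pi_0)^{-1}\diver
\]
is admissible of order $0$.
\qed

\end{document}
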